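\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\sm}{\smallsetminus}
\newcommand{\et}{\mathit{et}}
\newcommand{\nr}{\mathit{nr}}
\newcommand{\cd}{\mathit{cd}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\free}{\mathop{\mbox{\Large$\ast$}}\limits}

\title{\bf On full fundamental groups of marked curves\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

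\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a global function field with curve $X$, and let $G_S^T(k)$ be the Galois group of the maximal separable extension of $k$ that is unramified outside $S$ and split at $T$, for disjoint finite sets of primes $S$, $T$. A.~Schmidt proved a structure theorem for the maximal pro-$p$ quotient of $G_{S\cup S_0}^T(k)$, where $S_0$ is a suitable finite set depending on $p$. We prove the corresponding theorem for the full profinite group, for all $p$ at once and for every nonempty $S_0$. The group has cohomological dimension $2$, it computes the \'etale cohomology of the marked curve $(X\sm(S\cup S_0),T)$, it contains the absolute Galois groups of the local fields at $S\cup S_0$, and the decomposition groups above $S$ form a free profinite product. The main tool is a version of Moret-Bailly's theorem on integral points, with local conditions, that creates no new ramification.
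\end{abstract}

\section{Introduction}

Let $k$ be a global field and let $S$, $T$ be disjoint finite sets of primes of $k$. We write $k_S^T$ for the largest separable extension of $k$ in which only primes of $S$ ramify and all primes of $T$ split completely, and put
\[
G_S^T(k)=G(k_S^T|k).
\]
An empty $T$ is omitted. Most of what is known about this group concerns its maximal pro-$p$ quotient $G_S^T(k)(p)$.

Building on Labute's theory of mild groups \cite{La}, Schmidt proved the following for odd $p\neq\mathrm{char}(k)$ (\cite{Sch}, Theorem~1.1). There is a finite set $S_0$, avoiding any given set of density zero, such that $G_{S\cup S_0}^T(k)(p)$ has cohomological dimension $2$ and surjective cup product, computes the \'etale cohomology of the associated marked curve, contains the maximal pro-$p$ quotients of the local groups at $S\cup S_0$, and contains those above $S$ as a free pro-$p$ product. He asked whether these properties survive an arbitrary enlargement of $S_0$, and he described the corresponding statements for the full group as apparently out of reach (\cite{Sch}, Bemerkungen~1.2).

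Since then, mild pro-$2$ groups have been developed by Labute and Min\'a\v c \cite{LM} and by Forr\'e \cite{Fo}, and the case $p=\mathrm{char}(k)$ has been treated by Lebacque and Schmidt \cite{LS}. For number fields without $p$-th roots of unity, Feuerpfeil, Hamza and Lim \cite{FHL} bounded the number of primes needed to reach cohomological dimension~$2$. All these results concern pro-$p$ quotients. Ivanov \cite{Iv} obtained results for the full group $G_S(k)$ of a number field and certain infinite sets $S$.

\medskip
In this paper we solve the problem for the full group over all function fields. It turns out that $S_0$ may be a single, arbitrary prime. We write $\bar k_\p$ and $k_\p^{\nr}$ for the separable closure and the maximal unramified extension of $k_\p$, and $G_\p=G(\bar k_\p|k_\p)$.

\begin{theorem}\label{main}
Let $k$ be a global field of characteristic $\ell>0$ and $X$ its smooth projective curve. Let $S$, $T$ and $S_0$ be any pairwise disjoint finite sets of primes of $k$ with $S_0\neq\varnothing$. Then the following holds.
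\begin{itemize}
\item[\rm(i)] We have $\cd_p\,G_{S\cup S_0}^T(k)=2$ for every prime number $p\neq\ell$, and $\cd_\ell\,G_{S\cup S_0}^T(k)=1$.
\item[\rm(ii)] The local extensions are as large as possible:
\[
(k_{S\cup S_0}^T)_\p=
\begin{cases}
\bar k_\p&\text{for }\p\in S\cup S_0,\\
k_\p^{\nr}&\text{for }\p\notin S\cup S_0\cup T.
\end{cases}
\]
\item[\rm(iii)] For a suitable continuous choice of prolongations of the primes, the homomorphism
\[
\free_{\p\in S(k_{S_0}^{S\cup T})}G_\p\longrightarrow G(k_{S\cup S_0}^T|k_{S_0}^{S\cup T})
\]
is an isomorphism. The free product is taken in the category of all profinite groups.
\item[\rm(iv)] For every discrete torsion $G_{S\cup S_0}^T(k)$-module $M$ and all $i\geq0$, the edge homomorphism
\[
H^i(G_{S\cup S_0}^T(k),M)\longrightarrow H^i_\et(X\sm(S\cup S_0),T,M)
\]
to the \'etale cohomology of the marked curve {\rm(\cite{Sch}, \S2)} is bijective.
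\end{itemize}
\end{theorem}

In particular, \emph{every affine marked curve over a finite field is a $K(\pi,1)$.}

\begin{remarks}
1. The condition on $S_0$ is optimal: (i), (iii) and (iv) can each fail for $S_0=\varnothing$ (Example~\ref{ex1}). Since every nonempty $S_0$ works, the conclusions survive every finite enlargement of $S_0$ away from $S\cup T$.

2. For arbitrary $S_0$ the cup product need not be surjective, and the pro-$p$ analogue of the theorem is false (Example~\ref{ex2}). For Schmidt's sets $S_0$ the cup product of the full group is surjective. Thus over function fields his entire theorem holds without passing to pro-$p$ quotients (Corollary~\ref{cup}).

3. Our method uses inseparability in an essential way. We prove nothing about number fields, for which the problem remains open.
\end{remarks}

For $T=\varnothing$, assertion (iv) is classical, and Achinger \cite{Ac} extended it to all connected affine schemes of characteristic $\ell$. The classical proof passes to the maximal constant field extension, which is not available once a point is marked. Assertion (ii) is modelled on the Katz--Gabber theorem for $\mathbb G_m$ \cite{Ka} and on the theorem of Chenevier and Clozel over $\mathbb Q$ \cite{CC}. The closest predecessor of (iii) is Pop's theorem \cite{Po} that the absolute Galois group of the field of totally $S$-adic numbers is a free product of local groups; there, ramification is unrestricted. We prove a more general form of (iii) in Theorem~\ref{freeprod}. It includes a profinite Riemann existence theorem: for $\varnothing\neq S\subset S'$, the kernel of $G_{S'}^T(k)\to G_S^T(k)$ is a free product of inertia groups.

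The proof rests on Theorem~\ref{skolem}, which says that over a function field the multisection in Moret-Bailly's theorem \cite{MB1} can be taken \'etale. Making a map finite and \'etale by adding an $\ell$-th power to an \'etale coordinate is an idea going back to Abhyankar; see \cite{Ke} and \cite{Ac}. Our task is to do this while keeping the zeros rational at prescribed primes, and this is achieved by the polynomials of Section~2. The way we pass from integral points to Galois extensions with given local behaviour follows Moret-Bailly \cite{MB2}, \cite{MB3}. The free product is then obtained by a back-and-forth argument in the manner of Iwasawa, and Sections~6 and~9 use computations from \cite{Sch}.

\medskip
From now on $k$, $\ell$ and $X$ are as in Theorem~\ref{main}. Homomorphisms of profinite groups are continuous. For an extension $L|k$ we write $S(L)$, or simply $S$, for the set of primes above $S$. If $L|k$ is finite and contained in $k_S^T$, then $L_S^T=k_S^T$.

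\section{Split polynomials with constant derivative}

The polynomial $aw^\ell-w$ splits only when $a$ is an $(\ell-1)$-th power. We need a substitute with arbitrary leading coefficient.

\begin{proposition}\label{model}
Let $M,\beta\geq1$ be integers. There is a multiple $n>\beta$ of $M$ with the following property. For every local field $K$ of characteristic $\ell$ and every $a\in K^\times$, some polynomial of the form
\[
aw^n+w+\sum_{\substack{0\leq j<n-\beta\\ \ell\mid j}}q_jw^j\ \in K[w]
\]
has $n$ distinct roots in $K$.
\end{proposition}

\begin{proof}
We may assume $(\ell-1)\mid M$. Choose $s$ with $\ell^s>\beta$ and put $n=\ell^{s+1}(\ell+1)M$. Call $P\in K[w]$ \emph{good} if it is monic, splits over $K$, and its derivative is a nonzero constant $c(P)$. If $P$ is good of degree $d$ and $\lambda\in K^\times$, then $P_\lambda(w)=\lambda^dP(w/\lambda)$ is good and $c(P_\lambda)=\lambda^{d-1}c(P)$.

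\smallskip
\emph{Step 1. There is a set $C\subset K$ with $(\ell+1)M$ elements such that $Q=\prod_{b\in C}(w-b)$ satisfies $Q'(b)\in K^{\times(\ell-1)}$ for all $b\in C$.}

Let $\pi$ be a uniformizer and $b_i=\pi^{(\ell-1)i}$ for $1\leq i\leq2M$. Principal units are $(\ell-1)$-th powers, so
\[
\prod_{j\neq i}(b_i-b_j)\equiv(-1)^{i-1}\mod K^{\times(\ell-1)}.
\]
Put $\eta=\pi^{2M\ell}$. We form $C$ by keeping $b_i$ for odd $i$ and replacing it by the $\ell$ points $b_i+\F_\ell\,\eta$ for even $i$. Let $b\in C$ come from $b_i$. The points coming from $b_j$, $j\neq i$, contribute $b_i-b_j$ or $(b_i-b_j)^\ell$ to $Q'(b)$, up to principal units. These two elements have the same class. For even $i$ there is the further factor $\prod_{u\in\F_\ell^\times}u\eta=-\eta^{\ell-1}$, which corrects the sign.

\smallskip
\emph{Step 2. For all small $\varepsilon\in K^\times$ there is a good polynomial $P$ of degree $\ell(\ell+1)M$ with $c(P)=-\varepsilon^{\ell-1}$.}

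Choose $I\in K[w]$ of degree less than $\#C$ with $I(b^\ell)=b$ for all $b\in C$, and put
\[
P(w)=Q(w)^\ell-\varepsilon^{\ell-1}\bigl(w-I(w^\ell)\bigr).
\]
For $b\in C$ we have
\[
\varepsilon^{-\ell}P(b+\varepsilon W)\longrightarrow Q'(b)^\ell W^\ell-W\qquad(\varepsilon\to0).
\]
The limit has $\ell$ simple roots in $K$ by Step~1. By Hensel's lemma, $P$ has $\ell$ distinct roots in $K$ near each $b\in C$ when $\varepsilon$ is small. Hence $P$ is good.

\smallskip
\emph{Step 3.} Fix an $\F_\ell$-subspace of $K$ of dimension $s$, and let $\Theta$ be the monic additive polynomial of degree $\ell^s$ vanishing on it. It is good. Let $P$ be as in Step~2. For small $r\in K$ the polynomial $P-r$ still splits. So $\Theta_\mu\circ P$ is good of degree $n$ for small $\mu$, and we choose $\mu\in K^{\times(n-1)}$. This polynomial is $P^{\ell^s}$ plus terms of degree at most $n/\ell$. It therefore differs from $w^n$ by terms of degree at most $n-\ell^s<n-\beta$. Moreover
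\[
c(\Theta_\mu\circ P)\equiv-c(\Theta)\,\varepsilon^{\ell-1}\mod K^{\times(n-1)}.
\]
The integers $\ell-1$ and $n-1$ are coprime, and every class modulo $K^{\times(n-1)}$ contains arbitrarily small elements. Thus the right side runs through all classes. After rescaling we obtain a good polynomial of the same shape with derivative $a^{-1}$. Its product with $a$ has the required form, because $\ell\mid n$.
\end{proof}

\section{Integral points over \'etale coverings}

Let $S_0\neq\varnothing$ and $\Sigma$ be disjoint finite sets of primes of $k$, and put
\[
B=X\sm(S_0\cup\Sigma)=\Spec A.
\]
For a finite extension $F|k$, let $B_F$ be the normalization of $B$ in $F$.

\begin{definition}
A \emph{Skolem datum} consists of a smooth, separated, surjective morphism of finite type $Y\to B$ with geometrically irreducible generic fibre and, for each $v\in\Sigma$, a finite Galois extension $L_v|k_v$ and a nonempty open $G(L_v|k_v)$-stable subset $\Omega_v\subset Y(L_v)$.

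An \emph{\'etale solution} consists of a finite extension $F|k$ such that $B_F\to B$ is \'etale, and a $B$-morphism $y:B_F\to Y$, with the following property. For $v\in\Sigma$, every $k$-embedding $F\to\bar k_v$ has image in $L_v$ and carries $y$ into $\Omega_v$.
\end{definition}

We use the following theorem. The incompleteness hypothesis in its original formulation is our assumption $S_0\neq\varnothing$.

\begin{theorem}[\cite{MB1}, Th\'eor\`eme 1.3]\label{MB}
For every Skolem datum there is an integral closed subscheme $Z\subset Y$, finite and surjective over $B$, such that for each $v\in\Sigma$ all points of $Z\otimes_AL_v$ are $L_v$-rational and lie in $\Omega_v$.
\end{theorem}

This gives no control of the ramification of $Z\to B$. The aim of this section is the following refinement.

\begin{theorem}\label{skolem}
Every Skolem datum has an \'etale solution.
\end{theorem}

We may always \emph{shrink} the datum, in the following sense. Let $B'\subset B$ be a dense open subset and $Y'\subset Y\times_BB'$ an open subset that surjects onto $B'$. We add the points $v\in B\sm B'$ to $\Sigma$. Since $Y\to B$ is smooth and surjective, each such $v$ has a finite unramified extension $L_v|k_v$ with $\Omega_v:=Y(\cO_{L_v})\neq\varnothing$. We then intersect all $\Omega_v$ with $Y'(L_v)$. They stay nonempty, because a nonempty open set of $L_v$-points of a smooth irreducible variety is Zariski dense. An \'etale solution of the new datum is unramified and integral over $B\sm B'$, so it is an \'etale solution of the old one.

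\begin{proposition}\label{curve}
Theorem~\ref{skolem} holds if $Y\to B$ has relative dimension one.
\end{proposition}

\begin{proof}
After shrinking we may assume the following: $\Sigma\neq\varnothing$; there is $x\in\cO(Y)$ such that $dx$ generates $\Omega^1_{Y/B}$; and $Y$ is open in an integral projective $B$-scheme $\bar Y$ whose fibres are geometrically integral curves. Let $D=\bar Y\sm Y$ with its reduced structure.

Let $Z$ be as in Theorem~\ref{MB} and let $d$ be its degree over $B$. The field $k(Z)$ embeds into $L_v$, so it is separable over $k$. Thus $Z(L_v)$ consists of $d$ points of $\Omega_v$ for each $v\in\Sigma$. We will deform a multiple of $Z$ into an \'etale multisection.

\smallskip
\emph{Step 1: a finite map.} As $Y$ is regular, $Z$ is a Cartier divisor on $\bar Y$. It is disjoint from $D$ and has positive degree on each fibre, so it is ample. The group $\mathrm{Pic}(Z)$ is finite, $Z$ being an affine curve over a finite field. For large and sufficiently divisible $m$, the bundle $\cO(mZ)$ is therefore trivial on $Z$, and its sections over $Z\sqcup D$ extend to $\bar Y$. So it has a section $s$ that vanishes on $D$ and has no zero on $Z$.

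The canonical section $1$ and $s$ define a morphism $h=1/s:\bar Y\to\mathbb P^1_B$, which is finite by ampleness. Put
\[
Y^0=h^{-1}(\mathbb A^1_B)=\Spec R.
\]
Then $Z\subset Y^0\subset Y$, the divisor of $h$ on $Y^0$ is $mZ$, and $R$ is generated as an $A[h]$-module by finitely many elements $e_1,\dots,e_r$.

The scheme $\bar Y\sm Z$ is affine, and $Y^0\sm Z$ is the open subset where $h^{-1}$ is invertible. So there is $b\geq1$ such that $xh^{-b}$ and all $e_jh^{-b}$ are regular on $\bar Y\sm Z$. Let $n$ be given by Proposition~\ref{model} for $M=\ell m$ and $\beta=\ell mb$. We write
\[
n=\ell mN,\qquad J=n-\beta=\ell m(N-b)\geq2.
\]

\emph{Step 2: a family of \'etale multisections.} Let $\Lambda\subset R$ be the $A$-module generated by the elements $(h^ie_j)^\ell$ with $0\leq i<N-b$ and $1\leq j\leq r$. Consider
\begin{equation}\label{family}
f=h^{\ell N}+cx+g,\qquad c\in A^\times,\quad g\in\Lambda.
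\end{equation}
We claim that the zero scheme $V(f)\subset Y^0$ is finite \'etale over $B$ of degree $nd$. It is \'etale because $df=c\,dx$ in $\Omega^1_{Y/B}$. By the choice of $b$,
\[
fh^{-\ell N}\in1+h^{-1}\cO(\bar Y\sm Z).
\]
So $fs^{\ell N}$ is a global section of $\cO(nZ)$ without zeros outside $Y^0$, and $V(f)$ is its zero scheme. Hence $V(f)$ is proper and affine over $B$, thus finite, and its degree is $nd$.

It remains to choose $c$ and $g$ such that $f$ has $nd$ distinct zeros in $\Omega_v\cap Y^0(L_v)$ for each $v\in\Sigma$. Then every connected component of $V(f)$ is an \'etale solution.

\smallskip
\emph{Step 3: interpolation.} Fix $v\in\Sigma$. At $z\in Z(L_v)$, the function $w=x-x(z)$ is a local analytic coordinate on $Y^0(L_v)$. Power series expansion gives a map
\begin{equation}\label{jets}
\Lambda\otimes_AL_v\longrightarrow\prod_{z\in Z(L_v)}L_v[w^\ell]/(w^J).
\end{equation}
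It is surjective. To see this we may extend scalars to an algebraic closure $\mathbb K$ of $L_v$. The elements $h^ie_j$ with $i<N-b$ span
\[
(R/h^{N-b}R)\otimes_A\mathbb K=\prod_z\mathbb K[w]/(w^{m(N-b)}).
\]
Taking $\ell$-th powers proves the assertion, as $\mathbb K$ is perfect. The map \eqref{jets} is equivariant for the semilinear actions of $G(L_v|k_v)$. By Galois descent, every invariant element of the target comes from $\Lambda\otimes_Ak_v$.

\smallskip
\emph{Step 4: local solutions.} At $z$ we have $h^{\ell N}=a_zw^n+O(w^{n+1})$ with $a_z\in k_v(z)^\times$. Proposition~\ref{model} provides a polynomial
\[
P_z(W)=a_zW^n+W+\sum_{j<J,\ \ell\mid j}q_{z,j}W^j
\]
over $k_v(z)$ with $n$ distinct roots in $k_v(z)\subset L_v$. We choose one for each Galois orbit of points $z$ and define the others by conjugation. By Step~3 there are $g_j,\tilde g\in\Lambda\otimes_Ak_v$ such that, at every $z$,
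\[
g_j\equiv q_{z,j}w^j,\qquad\tilde g\equiv-x(z)\pmod{w^J}.
\]
For $\lambda\in k_v^\times$ put
\[
g_{v,\lambda}=\lambda^{n-1}\tilde g+\sum_{j<J,\ \ell\mid j}\lambda^{n-j}g_j,\qquad
f_{v,\lambda}=h^{\ell N}+\lambda^{n-1}x+g_{v,\lambda}.
\]
Substitute $w=\lambda W$ in the expansions at $z$. In the Gauss norm of any fixed disc in $W$ we have, as $\lambda\to0$,
\begin{align*}
\lambda^{-n}h^{\ell N}&=a_zW^n+O(\lambda),\\
\lambda^{-1}(x+\tilde g)&=W+O(\lambda^{J-1}),\\
\lambda^{-j}g_j&=q_{z,j}W^j+O(\lambda^{J-j}).
\end{align*}
Hence $\lambda^{-n}f_{v,\lambda}$ tends to $P_z(W)$. By Hensel's lemma, $f_{v,\lambda}$ has $n$ distinct $L_v$-rational zeros with $w=O(\lambda)$ near each of the $d$ points $z$. For all sufficiently small $\lambda$, these are $nd$ distinct points of $\Omega_v$. They are simple zeros since $df_{v,\lambda}=\lambda^{n-1}dx$.

\smallskip
\emph{Step 5: approximation.} The class group of the affine curve $X\sm S_0$ is finite. So some element of $A^\times$ vanishes at every $v\in\Sigma$. A high power $\lambda$ of it is small enough for Step~4 at all $v\in\Sigma$. Put $c=\lambda^{n-1}$.

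Since $S_0\neq\varnothing$, strong approximation shows that $A$ is dense in $\prod_{v\in\Sigma}k_v$. Hence $\Lambda$ is dense in $\prod_{v\in\Sigma}\Lambda\otimes_Ak_v$. Choose $g\in\Lambda$ close to $g_{v,\lambda}$ for every $v\in\Sigma$. Simple zeros persist under small perturbations, by the implicit function theorem. So the function \eqref{family} has $nd$ distinct zeros in each $\Omega_v\cap Y^0(L_v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{skolem}]
We use induction on the relative dimension, for all $k$ simultaneously. In dimension zero we have $Y=B$ after shrinking. Dimension one is Proposition~\ref{curve}.

In dimension at least two, the Matsusaka--Zariski theorem (\cite{FJ}, \S10.5) gives a transcendental $t\in k(Y)$ such that $k(Y)|k(t)$ is regular. After shrinking, $t$ is a smooth surjective morphism from $Y$ onto an open subset $U\subset\mathbb A^1_B$, and its fibres over $U\otimes_Ak$ are geometrically irreducible. The sets $t(\Omega_v)$ are open, so they define a Skolem datum on $U$. Let $(F_1,u)$ be an \'etale solution of it, and let $Y_1\to B_{F_1}$ be the pull-back of $Y\to U$ along $u$.

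For each prime $v_1$ of $F_1$ above $v\in\Sigma$, fix a $k_v$-embedding $\iota:F_{1,v_1}\to L_v$ and put
\[
L_{v_1}=L_v,\qquad\Omega_{v_1}=\Omega_v\cap t^{-1}(\iota u)\neq\varnothing.
\]
This is a Skolem datum on $Y_1$, of smaller dimension. Let $(F,y)$ be an \'etale solution. Every $k$-embedding $F\to\bar k_v$ is $G_v$-conjugate to one that agrees on $F_1$ with one of the $\iota$. Since $L_v$ and $\Omega_v$ are $G_v$-stable, $(F,y)$ gives an \'etale solution of the original datum.
\end{proof}

\section{Auxiliary extensions}

We keep $S_0\neq\varnothing$, $\Sigma$ and $B$ as above. Put $\Pi=G_{S_0\cup\Sigma}(k)$, and write $\Pi_L$ for the subgroup fixing a subextension $L$. For $v\in\Sigma$ let $\iota_v:G_v\to\Pi$ be induced by an arbitrary fixed $k$-embedding $\bar k\to\bar k_v$ of separable closures.

\begin{proposition}\label{lift}
Let $\alpha:E\to\Gamma$ be a surjection of finite groups with kernel $H$. Let $\rho:\Pi\to\Gamma$ and $\phi_v:G_v\to E$, $v\in\Sigma$, be homomorphisms with $\alpha\phi_v=\rho\iota_v$. Then there are a finite Galois extension $L|k$ inside $k_{S_0}^\Sigma$ and a homomorphism $\theta:\Pi_L\to E$ with the following properties.
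\begin{itemize}
\item[\rm(a)] $\alpha\theta=\rho|_{\Pi_L}$.
\item[\rm(b)] For $v\in\Sigma$ and $\tau\in\Pi$ there is $e\in E$ with $\alpha(e)=\rho(\tau)$ and
\[
\theta\bigl(\tau\,\iota_v(\gamma)\,\tau^{-1}\bigr)=e\,\phi_v(\gamma)\,e^{-1}\qquad\text{for all }\gamma\in G_v.
\]
\item[\rm(c)] The image of $\theta$ contains $H$.
\end{itemize}
\end{proposition}

By (b), if $\phi_v$ is unramified (resp.\ trivial), then $\theta$ is trivial on all inertia groups (resp.\ decomposition groups) above $v$.

\begin{proof}
Embed $E$ into some $\GL_r(\F_\ell)$. The quotient $\GL_r/H$ is a smooth, affine, geometrically irreducible variety over $\F_\ell$, on which $\Gamma$ acts from the right. Let $Y\to B$ be its twist by $\rho$. Thus $Y(\bar k)=\GL_r(\bar k)/H$, with Galois action
\[
\gamma\ast gH=\gamma(g)H\cdot\rho(\gamma)^{-1}.
\]
If $gH$ is rational over $F$, then $\theta_g(\gamma)=g^{-1}\gamma(g)$ is a homomorphism $G(\bar k|F)\to E$ lifting $\rho$. The same holds over $k_v$.

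By Hilbert's Theorem~90 there is $g_v\in\GL_r(\bar k_v)$ with $\theta_{g_v}=\phi_v$. The orbit
\[
\Omega_v=\GL_r(k_v)\,g_vH\subset Y(k_v)
\]
is open, because the orbit map is \'etale. We apply Theorem~\ref{skolem} with $L_v=k_v$. Let $(F,y)$ be an \'etale solution and $L$ the Galois closure of $F|k$. Then $L\subset k_{S_0}^\Sigma$.

Write $y=gH$. The point $y$ is integral over $B$ and $\GL_r\to\GL_r/H$ is finite \'etale, so the entries of $g$ lie in $k_{S_0\cup\Sigma}$. Hence $\theta=\theta_g$ is defined on $\Pi_L$ and satisfies (a).

For $\tau\in\Pi$, the conjugate $\tau^{-1}\ast y$ lies in $\Omega_v$. This means that $\tau^{-1}(g)\,e\in\GL_r(k_v)\,g_v$ for some $e\in E$ above $\rho(\tau)$. Omitting $\iota_v$, we obtain for $\gamma\in G_v$
\[
\phi_v(\gamma)=e^{-1}\cdot\tau^{-1}(g)^{-1}\cdot(\gamma\tau^{-1})(g)\cdot e
=e^{-1}\,\theta(\tau\gamma\tau^{-1})\,e,
\]
since $E$ consists of matrices over $\F_\ell$. This proves (b).

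To obtain (c) as well, we first enlarge $\Sigma$. For each $h\in H$, Chebotarev's theorem provides a new prime $v\notin S_0$ with $\rho\iota_v=1$. Let $\phi_v$ be the unramified homomorphism sending Frobenius to $h$. The resulting $\theta$ is unramified above the new primes, so it is defined on the original group $\Pi_L$. By (b) with $\tau=1$, the subgroup $H\cap\mathrm{im}(\theta)$ meets every conjugacy class of $H$. A finite group is not the union of the conjugates of a proper subgroup, so $H\subset\mathrm{im}(\theta)$.
\end{proof}

\begin{corollary}\label{nonsolv}
Let $S\neq\varnothing$ and $T$ be disjoint finite sets of primes. No open subgroup of $G_S^T(k)$ is prosolvable. In particular, no decomposition group is open.
\end{corollary}

\begin{proof}
An open subgroup has the form $G_S^T(k')$. Apply Proposition~\ref{lift} over $k'$ with $S_0=S$, $\Sigma=T$, $\Gamma=1$, $E=A_5$ and trivial $\phi_v$. It shows that an open subgroup of $G_S^T(k')$ maps onto $A_5$. On the other hand, the groups $G_\p$ are prosolvable.
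\end{proof}

\section{Local extensions}

\begin{proposition}\label{local}
Let $S\neq\varnothing$ and $T$ be disjoint finite sets of primes. Then $(k_S^T)_\p=\bar k_\p$ for $\p\in S$, and $(k_S^T)_\p=k_\p^{\nr}$ for $\p\notin S\cup T$.
\end{proposition}

\begin{proof}
Let $\p\notin T$, and suppose first that $S\neq\{\p\}$. Let $\phi_\p:G_\p\to E$ be a homomorphism to a finite group, unramified if $\p\notin S$. Apply Proposition~\ref{lift} with $S_0=S\sm\{\p\}$, $\Sigma=T\cup\{\p\}$, $\Gamma=1$, and $\phi_v=1$ for $v\in T$. Then $L\subset k_S^T$, the map $\theta$ factors through $G_S^T(L)$, and $\theta\iota_\p$ is conjugate to $\phi_\p$. So the kernel of $G_\p\to G_S^T(k)$ lies in $\ker\phi_\p$. As $\phi_\p$ was arbitrary, the assertion follows.

If $S=\{\p\}$, then by Corollary~\ref{nonsolv} there is a finite subextension $k'$ of $k_S^T|k$ with at least two primes above $\p$. The first case applies to $k'$.
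\end{proof}

\section{Computation of cohomology groups}

Let $S\neq\varnothing$ and $T$ be disjoint finite sets of primes, and put $U=X\sm S$. The fundamental group of the marked curve $(U,T)$ is $G_S^T(k)$. We use the following known facts, with coefficients $\F_p$ understood.

For $p=\ell$, we have $H^i_\et(U,T)=0$ for $i\geq2$ (\cite{LS}, Proposition~2.2).

For $p\neq\ell$, including $p=2$, we have $H^i_\et(U,T)=0$ for $i\geq3$ and $H^i_\et(U)=H^i(G_S(k))$ for all $i$. Excision gives an exact sequence
\begin{equation}\label{exc}
0\to H^1_\et(U,T)\to H^1_\et(U)\to\bigoplus_{v\in T}H^1_{\nr}(k_v)\to H^2_\et(U,T)\to H^2_\et(U)\to0,
\end{equation}
which is compatible with pull-back to finite coverings of $(U,T)$. See \cite{Sch}, Theorem~3.6, Satz~3.2 and Korollar~3.4.

\begin{proposition}\label{kpi1}
For every discrete torsion $G_S^T(k)$-module $M$, the edge homomorphisms $H^i(G_S^T(k),M)\to H^i_\et(U,T,M)$ are bijective for all $i\geq0$.
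\end{proposition}

\begin{proof}
By the Hochschild--Serre spectral sequence for the universal covering, it suffices to show that
\[
\varinjlim_{L\subset k_S^T}H^i_\et(U_L,T(L),M)=0\qquad\text{for }i\geq1.
\]
Cohomology commutes with filtered colimits, so we may take $M$ finite. Then $M$ becomes constant on a finite covering, and d\'evissage reduces us to $M=\F_p$. For $i=1$ the limit vanishes by the definition of $k_S^T$. By the facts above, only the case $i=2$, $p\neq\ell$ remains.

Since $k$ is arbitrary, it is enough to kill a given class $\xi\in H^2_\et(U,T)$ in a finite covering. Its image in $H^2(G_S(k))$ is inflated from a finite quotient $\rho:G_S(k)\to\Gamma$. There it is the class of a central extension
\[
0\longrightarrow\F_p\longrightarrow E\longrightarrow\Gamma\longrightarrow1.
\]
For $v\in T$ we lift the image of Frobenius to $E$, which gives an unramified lift $\phi_v$ of $\rho\iota_v$. Proposition~\ref{lift}, with $S_0=S$ and $\Sigma=T$, provides $L\subset k_S^T$ and a lift $\theta$ of $\rho$ that is unramified above $T$. So $\theta$ is defined on $G_S(L)$, and the image of $\xi$ in $H^2_\et(U_L)$ is zero.

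Replace $k$ by $L$. By \eqref{exc}, $\xi$ now comes from a family $(\chi_v)_{v\in T}$ of unramified characters $G_v\to\F_p$. Apply Proposition~\ref{lift} again, with $\Gamma=1$, $E=\F_p$ and $\phi_v=\chi_v$. We obtain $L\subset k_S^T$ and $\theta\in H^1_\et(U_L)$ whose localization at every prime above $v\in T$ is $\chi_v$. The sequence \eqref{exc} for $L$ shows that $\xi$ vanishes in $H^2_\et(U_L,T(L))$.
\end{proof}

\section{Enlarging the set of primes}

Let $\varnothing\neq S\subset S'$ and $T'\subset T$ be finite sets of primes with $S\cap T=S'\cap T'=\varnothing$. We put
\[
K=k_S^T,\quad G=G_{S'}^{T'}(k),\quad N=G(k_{S'}^{T'}|K),\quad R=(S'\sm S)\cup(T\sm T').
\]
For $\p\in R$, fix a decomposition group $Z_\p\subset G$ and let $D_\p=Z_\p\cap N$. By Proposition~\ref{local},
\[
D_\p\cong
\begin{cases}
G_\p&\text{if }\p\in S'\cap T,\\
G(\bar k_\p|k_\p^{\nr})&\text{if }\p\in R\sm T,\\
G(k_\p^{\nr}|k_\p)&\text{if }\p\in R\sm S'.
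\end{cases}
\]
The primes of $K$ above $R$ form the profinite space
\[
\cX=\bigsqcup_{\p\in R}G/NZ_\p.
\]
By Corollary~\ref{nonsolv}, it has no isolated points. For $x\in\cX$ above $\p$ put $D_x=D_\p$, and let
\[
\Phi=\free_{x\in\cX}D_x
\]
be the free profinite product (\cite{NSW}, IV \S3). It is topologically generated by the $D_x$. A homomorphism $\psi$ from $\Phi$ to a finite group $E$ is the same as a family of homomorphisms $\psi_x:D_x\to E$ that is locally constant in $x$. Since $k$ is countable, $N$ and $\Phi$ are countably based.

A \emph{section} is a continuous map $\sigma:\cX\to G$ such that $\sigma(x)$ lies in the coset $x$ for all $x$. Sections exist, as for any quotient of a profinite group by a closed subgroup. A section is what we mean by a continuous choice of prolongations. It defines a homomorphism
\[
j^\sigma:\Phi\longrightarrow N,\qquad j^\sigma_x(d)=\sigma(x)\,d\,\sigma(x)^{-1}\quad(d\in D_x).
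\]

\begin{theorem}\label{freeprod}
There is a section $\sigma$ for which $j^\sigma$ is an isomorphism.
\end{theorem}

The $G$-conjugates of the $D_\p$ generate $N$, since their fixed field is unramified outside $S$ and split at $T$. Each of them is $N$-conjugate to some $j_x^\sigma(D_x)$, because $D_\p$ is normal in $Z_\p$. Therefore, for every section $\sigma$,
\begin{equation}\label{normal}
j^\sigma(\Phi)\text{ lies in no proper closed normal subgroup of }N.
\end{equation}
If $u:\cX\to N$ is continuous, then the pointwise product $u\sigma$ is again a section. For an open normal subgroup $W$ of $N$, let $j^\sigma_W:\Phi\to N/W$ be the map induced by $j^\sigma$. If $u$ takes values in $W$, then $j_W^{u\sigma}=j_W^\sigma$.

\begin{lemma}\label{forth}
Suppose that $j^\sigma_W$ is surjective, and let $W'\subset W$ be open and normal in $N$. Then $j^{u\sigma}_{W'}$ is surjective for some locally constant $u:\cX\to W$.
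\end{lemma}

\begin{proof}
Partition $\cX$ into finitely many nonempty clopen sets on which $j_x^\sigma\bmod W'$ is constant. As there are no isolated points, each of them can be divided into $(W:W')$ nonempty clopen pieces. Let $u$ run through representatives of $W/W'$ on these pieces. The image of $j^{u\sigma}_{W'}$ is then normalized by $W/W'$, and it maps onto $N/W$. So it is normal in $N/W'$, and \eqref{normal} applies.
\end{proof}

\begin{lemma}\label{back}
Suppose that $j^\sigma_W$ is surjective, and let $\Psi\subset\Phi$ be an open normal subgroup. Then there are a locally constant $u:\cX\to W$ and an open normal subgroup $W'\subset W$ of $N$ such that $j^{u\sigma}_{W'}$ is surjective with kernel contained in $\Psi$.
\end{lemma}

\begin{proof}
We may assume $\Psi\subset\ker j_W^\sigma$. Let $\psi:\Phi\to E=\Phi/\Psi$ and $\rho:N\to\Gamma=N/W$ be the projections. There is a surjection $\alpha:E\to\Gamma$, with kernel $H$ say, such that
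\begin{equation}\label{compat}
\alpha\psi_x(g)=\rho\bigl(\sigma(x)\,g\,\sigma(x)^{-1}\bigr)
\end{equation}
for all $x\in\cX$ and $g\in D_x$.

\smallskip
\emph{Claim. There is a surjection $\theta:N\to E$ with $\alpha\theta=\rho$ such that, for every $x$, the map $\theta j_x^\sigma$ is conjugate to $\psi_x$ by an element of $H$.}

\smallskip
The claim implies the lemma. Indeed, it gives $\theta(W)=H$. As $\theta j_x^\sigma$ and $\psi_x$ are locally constant in $x$, there is then a locally constant $u:\cX\to W$ with $\theta j^{u\sigma}=\psi$, and we take $W'=\ker\theta$.

To prove the claim, we descend the data to a finite extension of $k$. Choose an open normal subgroup $V$ of $G$ with $V\cap N\subset W$ and $V\cap D_x\subset\ker\psi_x$ for all $x$. Extend $\rho$ to $VN$ by making it trivial on $V$. For $x$ above $\p$, extend $\psi_x$ to $(V\cap Z_\p)D_\p$ by making it trivial on $V\cap Z_\p$. By compactness there is an open normal subgroup $G_0$ of $G$ with
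\[
N\subset G_0\subset VN,\qquad G_0\cap Z_\p\subset(V\cap Z_\p)D_\p\quad(\p\in R).
\]
Then \eqref{compat} holds for all $g\in G_0\cap Z_\p$. Next choose an open normal subgroup $G_1$ of $G$, with $N\subset G_1\subset G_0$, such that the locally constant function
\begin{equation}\label{const}
x\longmapsto\bigl(\psi_x,\ \sigma(x)\bmod V\cap G_0\bigr)
\end{equation}
is constant on $G_1$-orbits. Let $k_1\subset K$ be the fixed field of $G_1$.

The $G_1$-orbits in $\cX$ correspond to the primes $v$ of $k_1$ above $R$. Choose a point $x_v$ in each orbit and put $\sigma_v=\sigma(x_v)$. If $v$ lies above $\p$, then $\sigma_v(G_1\cap Z_\p)\sigma_v^{-1}$ is a decomposition group of $v$ in $G_1$. We define $\phi_v$ through this quotient of $G_v$, by
\[
\phi_v(\sigma_vg\sigma_v^{-1})=\psi_{x_v}(g).
\]
For $v$ above $T'$ put $\phi_v=1$. By \eqref{compat}, these are local lifts of $\rho|_{G_1}$.

Apply Proposition~\ref{lift} over $k_1$ with $S_0=S(k_1)$ and $\Sigma=(R\cup T')(k_1)$. Since $T\subset R\cup T'$, the resulting field $L$ lies in $K$. By (b), the homomorphism $\theta$ is unramified outside $S'$ and trivial at $T'$. So it is defined on $G_L=G(k_{S'}^{T'}|L)$, which contains $N$.

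Let $x$ lie in the orbit of $x_v$, and write $\sigma(x)=\tau\sigma_vz$ with $\tau\in G_1$ and $z\in Z_\p$. By the constancy of \eqref{const}, we have $\psi_x=\psi_{x_v}$ and
\[
\tau\cdot\sigma_vz\sigma_v^{-1}=\sigma(x)\sigma_v^{-1}\in V\cap G_0.
\]
Hence $z\in G_0\cap Z_\p$, and $\rho(\tau)\cdot\alpha\psi_x(z)=1$ by \eqref{compat}. By (b) there is $e\in E$ above $\rho(\tau)$ such that, for $d\in D_x$,
\[
\theta j_x^\sigma(d)=e\,\psi_x(zdz^{-1})\,e^{-1}=h\,\psi_x(d)\,h^{-1},\qquad h=e\,\psi_x(z)\in H.
\]

It remains to show $\theta(N)=E$. We have $\theta(G_L)=E$ by (a), (c) and $\rho(N)=\Gamma$. So $\theta(N)$ is normal in $E$. It contains a conjugate of each $\psi_x(D_x)$, and these groups generate $E$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{freeprod}]
Choose decreasing sequences of open normal subgroups $N_i\subset N$ and $\Psi_i\subset\Phi$, each with trivial intersection. Start with $W_0=N$ and any section $\sigma_0$. Applying Lemmas~\ref{forth} and~\ref{back} in turn, we find open normal subgroups $W_{i+1}\subset W_i\cap N_{i+1}$ of $N$ and sections $\sigma_{i+1}=u_i\sigma_i$, with $u_i:\cX\to W_i$, such that $j^{\sigma_{i+1}}_{W_{i+1}}$ is surjective with kernel in $\Psi_{i+1}$. The $\sigma_i$ converge uniformly to a section $\sigma$, and $j^\sigma_{W_i}=j^{\sigma_i}_{W_i}$ for all $i$. Hence $j^\sigma$ is surjective, and its kernel lies in $\bigcap\Psi_i=1$.
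\end{proof}

\section{Proof of Theorem~\ref{main}}

We return to the notation of Theorem~\ref{main} and put $G=G_{S\cup S_0}^T(k)$. Assertions (ii) and (iv) are Propositions~\ref{local} and~\ref{kpi1} for the set $S\cup S_0$. Assertion (iii) is Theorem~\ref{freeprod}, with $(S_0,S\cup T)$ in the role of $(S,T)$ and $(S\cup S_0,T)$ in the role of $(S',T')$.

Proposition~\ref{kpi1} also applies to every open subgroup $G'$ of $G$. Together with the facts recalled in Section~6, it gives $H^3(G',\F_p)=0$ for $p\neq\ell$ and $H^2(G',\F_\ell)=0$. Passing to the limit, the same vanishing holds for the respective Sylow subgroups of $G$. Hence $\cd_p\,G\leq2$ and $\cd_\ell\,G\leq1$. By (ii), $G$ contains $G_\p$ for $\p\in S_0$. As $\cd_p\,G_\p=2$ and $\cd_\ell\,G_\p=1$, we obtain (i). \qed

\begin{corollary}\label{cup}
Let $p\neq\ell$ be odd. Let $S$, $T$ and $\mathcal M$ be pairwise disjoint sets of primes, with $S$, $T$ finite and $\mathcal M$ of Dirichlet density zero. There is a finite set $S_0$, disjoint from $S\cup T\cup\mathcal M$, such that $G=G_{S\cup S_0}^T(k)$ satisfies {\rm(i)--(iv)} and the cup product $H^1(G,\F_p)\otimes H^1(G,\F_p)\to H^2(G,\F_p)$ is surjective.
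\end{corollary}

\begin{proof}
Take the set $S_0$ of \cite{Sch}, Theorem~1.1, which is nonempty by its construction in \S7 there. Both $G(p)$ and $G$ compute the $\F_p$-cohomology of the marked curve. So inflation from $G(p)$ to $G$ is an isomorphism of cohomology rings, and the cup product of $G(p)$ is surjective.
\end{proof}

\begin{example}\label{ex1}
Let $k=\F_q(t)$ and $T=S_0=\varnothing$. For $S=\varnothing$ the group is $\hat{\mathbb Z}$ and the universal covering is $\mathbb P^1_{\bar\F_q}$, so (i) and (iv) fail. For $S=\{\infty\}$ we have $k_\varnothing^S=k$. Then (iii) would make $G_S(k)$ a decomposition group, contrary to Corollary~\ref{nonsolv}.
\end{example}

\begin{example}\label{ex2}
Let $k=\F_q(t)$, $S=\varnothing$, $S_0=\{\infty\}$, $T=\{0,1\}$ and $p\neq\ell$. The affine line has the $\F_p$-cohomology of $\Spec\F_q$. So \eqref{exc} and (iv) give $H^1(G,\F_p)=0$ and $H^2(G,\F_p)\cong\F_p$. Thus $G(p)=1$ for all $p\neq\ell$, and none of these quotients computes the cohomology of the marked curve.
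\end{example}

\begin{remark}
The word ``suitable'' in (iii) cannot be omitted if $S\neq\varnothing$. The free product maps onto the symmetric group $S_3$ in such a way that each factor has image of order $2$. After a locally constant change of the section, all these images coincide. The map in (iii) is then not surjective.
\end{remark}

\section{Duality for the fundamental group}

With Theorem~\ref{main} at hand, the argument of \cite{Sch}, Satz~9.6, applies to the full group.

\begin{proposition}
Let $S\neq\varnothing$ and $T$ be disjoint finite sets of primes. For every $p\neq\ell$, the group $G_S^T(k)$ is a duality group at $p$ of dimension $2$.
\end{proposition}

\begin{proof}
We know that $\cd_p\,G_S^T(k)=2$. By \cite{NSW}, Theorem~3.4.6, it suffices to show
\[
\varinjlim_{L\subset k_S^T}H^i(G_S^T(L),\F_p)^\vee=0\qquad(i=0,1),
\]
where the transition maps are dual to the corestrictions. For $i=0$ this holds because $p^\infty$ divides the order of the group. For $i=1$, class field theory gives exact sequences
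\[
\bigoplus_{\p\in S(L)}L_\p^\times/L_\p^{\times p}\longrightarrow H^1(G_S^T(L),\F_p)^\vee\longrightarrow\mathit{Cl}_{S\cup T}(L)/p\longrightarrow0.
\]
They are compatible with the natural maps on the outer terms as $L$ grows. The left term vanishes in the limit by Proposition~\ref{local}. The right term vanishes in the limit by the principal ideal theorem, since the $(S\cup T)$-Hilbert class field of $L$ lies in $k_S^T$.
\end{proof}

\end{document}
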